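# How slowly can a superpolynomial hypergraph Ramsey number grow?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a $k$-graph with $h$ edges that is not iterated $k$-partite. The best known general bound on its off-diagonal Ramsey number is $\log r(H,n)=\Omega((\log n)^{1+1/h})$. We replace $1/h$ by $c_k/(\log h)^2$, and the number of edges by the number of tight components. For the Fano plane we raise the exponent from $7/6$ to $3/2-o(1)$. We also prove that no exponent greater than $1$ works for all $H$: for every $k\ge3$ and $d\ge1$, some $k$-graph satisfies $\log r(H,n)=\Theta((\log n)^{1+1/d})$.

## 1. Introduction

Throughout, $k\ge3$ and $\log$ is to base 2. For a $k$-graph $H$, let $r(H,n)$ be the least $N$ such that every $N$-vertex $k$-graph $G$ with independence number $\alpha(G)<n$ contains $H$. We call $H$ *iterated $k$-partite* if it is a subgraph of an iterated blow-up of an edge. The *components* of $H$ are the classes of the equivalence relation on edges generated by sharing at least two vertices. For $k=3$ these are the tight components.

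### Previous results

Erdős and Hajnal [6] showed that $r(H,n)$ is polynomial for iterated tripartite $H$, and the argument extends to every $k$. Conlon, Fox, Gunby, He, Mubayi, Suk, Verstraëte and Yu [4] conjectured the converse. For $H$ not iterated $k$-partite, the following lower bounds on $\log r(H,n)$ are known, up to constant factors.

| Hypothesis | Bound | Source |
|---|---|---|
| $k=3$, at most 2 components | $(\log n)^2$ | [4] |
| $k=3$, at most 4 components | $(\log n)^2/\log\log n$ | Conlon, He, Nie and Post [5] |
| $k=3$, at most 5 components | $(\log n)^{3/2}/(\log\log n)^{1/2}$ | [5] |
| $k=3$, $h$ edges | $(\log n)^{1+1/(6h)}$ | Gishboliner, Hajebi and Li [7] |
| any $k$, $h$ edges | $(\log n)^{1+1/h}$ | Hajebi [9, Corollary 2.5] |

Thus [7] and [9] prove the conjecture. To our knowledge, the smallest upper bound on $\log r(H,n)$ known for any such $H$ was $O((\log n)^2)$, which is sharp for some examples; see [5, Theorem 1.13]. It therefore remained possible that Ramsey numbers jump from polynomial to $n^{\Omega(\log n)}$.

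### New results

**Theorem 1.** For every $k\ge3$ there is $c_k>0$ with the following property. Let $t\ge2$, and let $H$ be a $k$-graph with at most $t$ components that is not iterated $k$-partite. Then
$$\log r(H,n)=\Omega\Big((\log n)^{1+c_k/(\log t)^2}\Big) \tag{a}$$
and
$$\log r(H,n)=\Omega\Big(\log n\,\Big(\frac{\log n}{\log\log n}\Big)^{1/(t-1)}\Big). \tag{b}$$

We may always take $t=h$. So (b) improves the bound of [9] for every $h$, and (a) improves its dependence on $h$ from linear to polylogarithmic. For $k=3$ and $t\le5$, the bounds of [4, 5] remain stronger.

**Theorem 2.** Let $F^-$ be the Fano plane minus an edge. Then
$$\log r(F^-,n)=\Omega\big((\log n)^{3/2}/(\log\log n)^{1/2}\big).$$
In particular, the same bound holds for the Fano plane.

The exponent given by [9] is $7/6$. The known upper bound is $\log r(F^-,n)=O((\log n)^2)$ [5, Theorem 1.8].

**Theorem 3.** For every $k\ge3$ and every integer $d\ge1$, there is a $k$-graph $H_d$ with
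$$r(H_d,n)=\exp\Big(\Theta\big((\log n)^{1+1/d}\big)\Big).$$

So there is no jump to $n^{\Omega(\log n)}$, and the exponent in Theorem 1 must tend to $1$ as $t\to\infty$. Our $H_d$ are very large, and we do not determine the optimal rate of this convergence.

### Methods and credit

For Theorems 1 and 2, we show how to destroy all short rainbow cycles in an edge-coloured hypergraph at little cost in independence number. Applied to a lexicographic power, this increases the size of the smallest subgraph that is not iterated $k$-partite by a constant factor. We then iterate.

Indexing coordinates by the subsets of a set of types, and applying Shearer's inequality, comes from [7]. Iterating sparsified lexicographic powers comes from [5]. Our passage to spread subsets follows the density-restoring partitions of [8] and the spread approximations of [10].

In Theorem 3, the lower bound is the construction of [5], and the new part is the upper bound. It uses the substitution argument of [1, 6] and a minimal counterexample of the kind used in [2].

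## 2. Preliminaries

The *lexicographic power* $R^D$ of a $k$-graph $R$ has as vertices the words of length $D$ over $V(R)$. A set of $k$ words is an edge if, at the first position where they are not all equal, their letters form an edge of $R$. We call that edge of $R$ its *colour*. The first letters of an independent set are independent in $R$, so induction gives $\alpha(R^D)\le\alpha(R)^D$. If $E_k$ is a single edge, the iterated $k$-partite graphs are the subgraphs of the powers $E_k^D$.

A *cycle* of length $l\ge2$ consists of distinct edges $e_1,\dots,e_l$ and distinct vertices $x_1,\dots,x_l$ with $x_i,x_{i+1}\in e_i$, indices modulo $l$. In an edge-colouring, it is *rainbow* if its edges have distinct colours. If there is no rainbow cycle of length 2, every component is monochromatic.

Let $\gamma(H)$ be the least $g\ge2$ such that every edge-colouring of $H$ using more than $g$ colours has a rainbow cycle of length at most $g$. If $H$ has at most $t$ components, where $t\ge2$, then $\gamma(H)\le t$.

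A *projection* of $H$ to $R$ is a nonconstant map $V(H)\to V(R)$ sending each edge onto an edge or onto a single vertex. Its *image* consists of the vertices and edges so obtained. We call $H$ *rigid* if it has at least two vertices and no projection to $E_k$. A rigid graph has at least two edges.

**Lemma 4.**

1. Let $H\subseteq R^D$ have at least two vertices. Reading the first position that is nonconstant on $V(H)$ gives a projection to $R$, which sends each edge to its colour or to a vertex.
2. A $k$-graph is iterated $k$-partite if and only if it has no rigid subgraph.
3. The image of a rigid graph under a projection is rigid.

*Proof.* Part 1 is immediate and gives the forward implication of part 2. For the converse, use a projection to $E_k$ as the first letter, and embed the subgraph on each fibre by induction. Part 3 follows by composing projections. ∎

We use the following form of Shearer's inequality [3]. Let $Z$ be a subset of a finite product of finite sets, and let $I_1,\dots,I_m$ be sets of coordinates covering each coordinate exactly $g$ times. Then $|Z|^g\le\prod_a|Z_{I_a}|$, where $Z_I$ is the set of restrictions of elements of $Z$ to $I$.

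## 3. Destroying short rainbow cycles

In this section $k$ and $g\ge2$ are fixed, and implicit constants depend only on them.

### An alphabet

**Lemma 5.** For every $Q\ge2$ there are an abelian group $\Omega$ with $Q\le|\Omega|\le Q^{O(1)}$ and subgroups $W_\lambda\le U_\lambda\le\Omega$, for $\lambda\in[Q]$, such that:

1. $W_\lambda$ has index $k$ in $U_\lambda$;
2. the sum of any $g$ or fewer of the $U_\lambda$ is direct;
3. each nontrivial character of $\Omega$ is trivial on $W_\lambda$ for at most $kg$ values of $\lambda$.

*Proof.* We first achieve index $p$ for a prime $p$. Take a field $\mathbb F$ of characteristic $p$ with $Q<|\mathbb F|\le pQ$, and identify $[Q]$ with a subset of $\mathbb F\setminus\{0\}$. Let $\operatorname{Tr}$ be the trace to $\mathbb F_p$. Put $\Omega=\mathbb F^g$ and
$$v_\lambda=(1,\lambda,\dots,\lambda^{g-1}),\qquad U_\lambda=\mathbb Fv_\lambda,\qquad W_\lambda=\{sv_\lambda:\operatorname{Tr}(\lambda^gs)=0\}.$$
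The index is $p$, and property 2 follows from the Vandermonde determinant.

A nontrivial character has the form $x\mapsto e^{2\pi i\operatorname{Tr}(\xi\cdot x)/p}$ with $\xi\ne0$. It is trivial on $W_\lambda$ exactly when $\xi\cdot v_\lambda=c\lambda^g$ for some $c\in\mathbb F_p$. For each $c$, this is a nonzero polynomial equation in $\lambda$ of degree at most $g$. So there are at most $pg$ such $\lambda$.

Now take the direct product of these constructions over the prime factors of $k$, with multiplicity. A nontrivial character of the product is nontrivial on some factor, which gives property 3. ∎

Write $\omega=|\Omega|$. We say that $k$ elements of $\Omega$ form a *$\lambda$-edge* if they lie in one coset of $U_\lambda$ and in distinct cosets of $W_\lambda$. A probability distribution on $\Omega^B$ is *$\kappa$-spread* if, for every $I\subseteq[B]$, its marginal on $I$ gives each point probability at most $(\kappa/\omega)^{|I|}$.

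**Lemma 6.** Let $\mu_1,\dots,\mu_k$ be $\kappa$-spread distributions on $\Omega^B$, and let $\Lambda\subseteq[Q]$ satisfy $|\Lambda|\ge2k^2gB\kappa$. Then there are $y_i\in\operatorname{supp}\mu_i$ whose entries in each coordinate $j$ form a $\lambda_j$-edge, for some $\lambda_j\in\Lambda$.

*Proof.* For each $\lambda$, fix representatives $u_{\lambda,1},\dots,u_{\lambda,k}$ of the cosets of $W_\lambda$ in $U_\lambda$. Choose $\lambda_1,\dots,\lambda_B\in\Lambda$ and $z\in\Omega^B$ independently and uniformly. Put
$$W=\prod_jW_{\lambda_j},\qquad z_i=z+(u_{\lambda_j,i})_{j\le B}.$$
It suffices to show that $\Pr[\mu_i(z_i+W)=0]<1/k$ for each $i$.

For a character $\chi$ of $\Omega^B$, let $\hat\mu_i(\chi)=\sum_y\mu_i(y)\overline{\chi(y)}$. Let $W^\perp$ be the set of characters trivial on $W$. Then
$$Y:=|W^\perp|\,\mu_i(z_i+W)=\sum_{\chi\in W^\perp}\hat\mu_i(\chi)\chi(z_i).$$
Since $z_i$ is uniform and independent of $W$,
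$$\Pr[Y=0]\le\mathbb E|Y-1|^2=\sum_{\chi\ne1}|\hat\mu_i(\chi)|^2\Pr[\chi\in W^\perp].$$

Consider the characters that are nontrivial in exactly the coordinates of $I$. Each lies in $W^\perp$ with probability at most $(kg/|\Lambda|)^{|I|}$. By Parseval's identity for the marginal $\mu_{i,I}$, their total squared Fourier weight is at most $\omega^{|I|}\sum_y\mu_{i,I}(y)^2\le\kappa^{|I|}$. Hence
$$\Pr[Y=0]\le\sum_{I\ne\emptyset}(2kB)^{-|I|}\le e^{1/(2k)}-1<1/k.\qquad∎$$

### The sparsification

For an integer $m\ge g$, put
$$B=\binom{m-1}{g-1},\qquad D=\binom mg=\frac{Bm}{g}.$$

**Proposition 7.** Let $m$ be sufficiently large and let $q\ge m$. Let $\Gamma$ be a $k$-graph on $q^D$ vertices, edge-coloured with at most $q^k$ colours. There are a spanning subgraph $G\subseteq\Gamma$ and an integer $2\le u\le q^{O(B)}$ with the following properties.

1. $G$ has no rainbow cycle of length at most $g$.
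2. Every $H\subseteq G$ with $\gamma(H)\le g$ is iterated $k$-partite.
3. The $u$-sets of vertices can be divided into at most $u$ classes so that the following holds. If $X_1,\dots,X_k$ are disjoint sets in one class, and all their transversals are edges of $\Gamma$ of the same colour, then some transversal is an edge of $G$.

*Proof.* Put $\kappa=q^4$. For each $a\in[m]$ and each colour $c$, take a set $\Lambda_{a,c}$ of $2k^2gB\kappa$ labels, with these sets pairwise disjoint. Since $B\le q^g$, Lemma 5 gives an alphabet $\Omega$ for all the labels with $8m\le\omega\le q^{O(1)}$. Put $u=\omega^{4B}$.

We will give each vertex $x$ a word $f_J(x)\in\Omega^{2B}$ for every $J\in\binom{[m]}g$. Thus $f(x)$ lies in
$$\Sigma=\prod_{J}\Omega^{2B},$$
which we equip with the uniform probability measure.

**Choosing the words.** An *$a$-cell* $P\subseteq\Sigma$ is specified by prescribing a prefix for each of the $B$ words indexed by sets $J\ni a$, with total prefix length $\ell(P)\le2B$. It has measure $\omega^{-\ell(P)}$. The number of $a$-cells is at most $\binom{3B}{B}\omega^{2B}\le\omega^{3B}$.

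A *signature* of a vertex set $X$ is a pair $(a,P)$, where $P$ is an $a$-cell with $\ell(P)\le B$, for which there is a nonempty $X'\subseteq X\cap f^{-1}(P)$ with the following property. For uniformly random $x\in X'$, the vector of the $B$ letters immediately following the prescribed prefixes is $\kappa$-spread.

We claim that $f$ can be chosen so that every $u$-set has a signature.

Call $Z\subseteq\Sigma$ a *trap* if $Z=\bigcap_{a\in[m]}Z_a$, where each $Z_a$ is a union of $a$-cells and has measure at most $q^{-2B}$. The set $Z_a$ depends only on the coordinates $J\ni a$, and each $J$ has $g$ elements. By Shearer's inequality, a trap has measure at most $q^{-2Bm/g}=q^{-2D}$.

There are at most $2^{m\omega^{3B}}<2^u$ traps. A uniformly random $f$ maps some $u$-set into a given trap with probability at most $(q^Dq^{-2D})^u\le2^{-u}$. So we can fix $f$ mapping no $u$-set into a trap.

Suppose a $u$-set $X$ has no signature, and fix $a$. For nonempty $S\subseteq X$, choose an $a$-cell $P$ maximising
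$$|S\cap f^{-1}(P)|\,(\omega/\kappa)^{\ell(P)}.$$
If $\ell(P)\le B$, compare $P$ with the cells obtained by extending some of its prefixes by one letter each. Maximality shows that $(a,P)$ is a signature, with $X'=S\cap f^{-1}(P)$. Hence $\ell(P)>B$. Comparing with the cell of length zero now gives
$$\omega^{-\ell(P)}\le\kappa^{-B}\,\frac{|S\cap f^{-1}(P)|}{|S|}.$$
Start with $S=X$, and repeatedly delete $S\cap f^{-1}(P)$. This covers $f(X)$ by $a$-cells of total measure at most
$$\kappa^{-B}\sum_{i=1}^u\frac1i=q^{-4B}\cdot O(B\log q)\le q^{-2B}.$$
As this holds for every $a$, the set $f(X)$ lies in a trap. This contradiction proves the claim.

**Defining $G$.** Say that a $k$-set $e$ is *$J$-split with label $\lambda$* if the words $f_J(x)$, $x\in e$, are not all equal, and their letters at the first position of disagreement form a $\lambda$-edge. We call that position its *splitting position*. The label is unique by Lemma 5(2).

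Keep an edge $e\in\Gamma$ of colour $c$ if there is $a\in[m]$ such that, for every $J\ni a$, the set $e$ is $J$-split with a label in $\Lambda_{a,c}$. Fix one such $a$ and call it the *type* of $e$. The kept edges form $G$.

**Property 3.** Classify the $u$-sets by a chosen signature. There are at most $m\omega^{3B}\le u$ classes. Suppose $X_1,\dots,X_k$ have signature $(a,P)$ and their transversals have colour $c$. Apply Lemma 6 to their next-letter distributions, with $\Lambda=\Lambda_{a,c}$. It gives a transversal that is kept.

**Property 1.** We first show:

$(*)$ *A cycle of length at most $g$ whose edges are all $J$-split has two edges with the same label.*

Let the cycle have vertices $x_i$, edges $e_i$ and labels $\lambda_i$, and let $s$ be the least splitting position of its edges. The differences $f_J(x_{i+1})_s-f_J(x_i)_s$ lie in $U_{\lambda_i}$ and sum to zero. The difference is nonzero when $e_i$ splits at $s$. By Lemma 5(2), the labels cannot be distinct. This proves $(*)$.

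Given a cycle of length at most $g$ in $G$, choose $J$ containing all its types. By $(*)$ and the disjointness of the sets $\Lambda_{a,c}$, two of its edges have both the same colour and the same type.

**Property 2.** Let $H\subseteq G$ with $\gamma(H)\le g$. We have just seen that colouring by types gives no rainbow cycle of length at most $g$. So $H$ uses at most $g$ types, and some $J$ contains them all. Every edge of $H$ is then $J$-split. By $(*)$, these edges use at most $g$ labels.

Let $H'\subseteq H$ have an edge. Let $s$ be the least splitting position in $H'$, and let $\lambda$ be the label of an edge splitting there. Put
$$W=W_\lambda+\sum_{\lambda'\ne\lambda}U_{\lambda'},\qquad U=U_\lambda+W,$$
where the sum is over the other labels used by $H$. By directness, $W\cap U_\lambda=W_\lambda$, so $W$ has index $k$ in $U$.

Within each coset of $U$, number the cosets of $W$ by $1,\dots,k$. Map $x$ to the number of the coset containing $f_J(x)_s$. Edges with label $\lambda$ and splitting position $s$ receive all $k$ numbers, and every other edge receives just one. This is a projection of $H'$ to $E_k$. Thus $H$ has no rigid subgraph, and Lemma 4 applies. ∎

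**Corollary 8.** Let $m$ be sufficiently large and let $R$ be a $k$-graph on $q\ge m$ vertices. Then $R^D$ has a spanning subgraph $G$ with no rainbow cycle of length at most $g$ and with
$$\alpha(G)\le q^{O(B)}\alpha(R)^D.$$

*Proof.* Apply Proposition 7 to $R^D$, coloured by $E(R)$. Let $S$ be independent in $G$, with $|S|\ge u$.

Call a word over $V(R)$ *heavy* if it is a prefix of at least $u$ elements of $S$. Let $M$ be the number of maximal heavy words. Heavy words have length less than $D$, so there are at most $DM$ of them. Each is the longest heavy prefix of fewer than $qu$ elements of $S$. Hence $|S|\le DMqu$.

For each maximal heavy word, choose a $u$-subset of $S$ with that prefix. These sets are disjoint. Suppose more than $\alpha(R)^D$ of them lie in one class. Taking one vertex from each, we find an edge of $R^D$ transversal to $k$ of the sets.

No maximal heavy word extends another, so the first position of disagreement of this edge lies within all $k$ prefixes. Therefore all transversals of these $k$ sets are edges of $R^D$ of the same colour. By property 3, $S$ is not independent, a contradiction.

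Thus $M\le u\,\alpha(R)^D$, and $|S|\le Dqu^2\alpha(R)^D$. Since $D\le q^g$, the bound follows. ∎

## 4. Proofs of Theorems 1 and 2

### One sparsification

Let $H$ not be iterated $k$-partite, and suppose $\gamma(H)\le g$. Apply Proposition 7 with $q=m$ to a complete $k$-graph with one colour. The resulting $G$ is $H$-free and has $m^D$ vertices.

Any $ku^2$ vertices contain $k$ disjoint $u$-sets in one class, so $\alpha(G)\le m^{O(B)}$. Take $m=\lfloor c(\log n/\log\log n)^{1/(g-1)}\rfloor$ with $c>0$ small. Then $\alpha(G)<n$, and
$$\log r(H,n)\ge D\log m=\Omega\Big(\log n\,\Big(\frac{\log n}{\log\log n}\Big)^{1/(g-1)}\Big). \tag{1}$$
Taking $g=t$ proves **Theorem 1(b)**.

**Proof of Theorem 2.** First, $F^-$ is rigid. Identify $V(E_3)$ with $\mathbb F_3$, so that the values of a projection sum to zero on every edge. The three edges at a vertex of degree 3 cover every other vertex once. Summing over them shows that its value equals the sum of all seven values. Every edge contains two vertices of degree 3, so the map is constant, a contradiction.

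By (1), it remains to show $\gamma(F^-)\le3$. Any two edges meet in exactly one vertex, so three edges with no common vertex form a cycle. Take three edges of distinct colours. If they have no common vertex, we are done. Otherwise, any fourth edge avoids their common vertex. Two of the three differ from it in colour, and together with it they form a rainbow cycle. ∎

### Repeated sparsification

Fix $t\ge2$, and put
$$g=\lceil5k\ln(kt)\rceil+1,\qquad T=\lceil(2k+2)\ln t\rceil+1.$$

**Lemma 9.** Let $H$ be a rigid $k$-graph with $h\le t$ edges that has no rigid subgraph with fewer edges. Then every set $E'$ of at least $(1-\frac1{2k+2})h$ edges of $H$ contains a cycle of length at most $g$.

*Proof.* Let $V_2$ be the set of vertices of degree at least 2 in $H$, and put $b(e)=|e\cap V_2|$.

We claim that $b(e)\ge3$ for every edge $e$. The other edges, with the vertices they cover, have a projection to $E_k$. If $b(e)\le2$, it prescribes at most two values on $e$. It therefore extends to a projection of $H$, which is impossible.

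Let $I$ be the bipartite incidence graph between $E'$ and $V_2$. Since $|V_2|\le\frac12\sum_{e\in E(H)}b(e)$, the graph $I$ has $\nu\le kh$ vertices, and
$$e(I)-\nu\ge\sum_{e\in E'}\Big(\frac{b(e)}2-1\Big)-\sum_{e\notin E'}\frac{b(e)}2\ge\frac h2-\frac{k+1}2(h-|E'|)\ge\frac h4.$$
Thus $e(I)\ge\beta\nu$, where $\beta=1+1/(4k)$.

Suppose $I$ has no cycle of length at most $2g$. In any nonempty induced subgraph of $I$, consider the balls $S_0,S_1,\dots$ about a vertex. Since $\beta^{g-1}\ge kt\ge\nu$, some $i\le g-2$ satisfies $|S_{i+1}|\le\beta|S_i|$. The ball $S_{i+1}$ induces a tree, so fewer than $\beta|S_i|$ edges meet $S_i$. Deleting $S_i$ and repeating gives $e(I)<\beta\nu$, a contradiction.

A cycle of length at most $2g$ in $I$ gives the required cycle in $E'$. ∎

**Proof of Theorem 1(a).** Let $m$ be large, and let $R_0$ be the complete $k$-graph on $2^m$ vertices. Obtain $R_{j+1}\subseteq R_j^D$ from Corollary 8. Then $\log|V(R_j)|=mD^j$. Since $Bm=gD$,
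$$\log\alpha(R_{j+1})\le D\log\alpha(R_j)+O(D^{j+1}).$$
With constants depending on $k$ and $t$, it follows that
$$\log\alpha(R_T)=O(m^{gT}),\qquad\log|V(R_T)|=\Omega(m^{gT+1}). \tag{2}$$

Let $\tau_j$ be the least number of edges in a rigid subgraph of $R_j$, or $\infty$ if there is none. Suppose $\tau_{j+1}\le t$, and take a rigid subgraph of $R_{j+1}$ attaining it. By Lemma 4, it has a rigid image in $R_j$, so it uses at least $\tau_j$ colours. Choose one of its edges of each colour. These edges contain no cycle of length at most $g$, so Lemma 9 gives
$$\tau_j\le\Big(1-\frac1{2k+2}\Big)\tau_{j+1}. \tag{3}$$

Now suppose $R_T$ contains the graph $H$ of the theorem. Each component of $H$ is monochromatic, so $H$ uses at most $t$ colours. Projecting a rigid subgraph of $H$ gives $\tau_{T-1}\le t$. Repeated use of (3) yields
$$\tau_0\le t\,e^{-(T-1)/(2k+2)}\le1,$$
which is impossible.

So $R_T$ is $H$-free. Taking $m=\lfloor c(\log n)^{1/(gT)}\rfloor$ in (2), with $c>0$ small, gives
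$$\log r(H,n)=\Omega\big((\log n)^{1+1/(gT)}\big).$$
Finally, $gT=O_k((\log t)^2)$. ∎

## 5. Proof of Theorem 3

In this section, implicit constants depend only on $k$ and $d$.

### Collapsible hypergraphs

Define equivalence relations $\sim_j$ on the vertices of a $k$-graph as follows. The relation $\sim_0$ is equality. An edge is *$j$-degenerate* if two of its vertices are $\sim_j$-equivalent. The relation $\sim_{j+1}$ is generated by $\sim_j$ and two rules.

- **(R1)** If $\{x,y_2,\dots,y_k\}$ and $\{x',y_2',\dots,y_k'\}$ are edges with $y_i\sim_jy_i'$ for all $i$, then $x\sim_{j+1}x'$.
- **(R2)** All vertices of a $j$-degenerate edge are $\sim_{j+1}$-equivalent.

Equivalences that hold in a subgraph also hold in the whole graph.

A $k$-graph with at least two vertices is *$d$-collapsible* if, starting from $\sim_d$, one further step using only (R2) leaves a single class. Such a graph has no isolated vertices.

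### The lower bound

The next lemma is essentially [5, Corollary 2.1.1]. We include a proof for our definitions.

**Lemma 10.** If $H$ is $d$-collapsible, then $\log r(H,n)=\Omega((\log n)^{1+1/d})$.

*Proof.* Let $R$ be a $k$-graph with $q\ge k$ vertices. Assign each pair of vertices of $R^m$ an independent uniformly random $k$-subset of $V(R)$. Keep an edge if all its pairs are assigned its colour. In the resulting graph $G$, edges sharing two vertices have the same colour.

Put $a=\alpha(R)^m+1$. By averaging over $a$-subsets, any set of $s\ge a$ vertices spans at least $(s/a)^k$ edges of $R^m$. Greedily choose at least $s^2/(k^2a^k)$ of them, no two sharing a pair. They are kept independently, each with probability at least $q^{-k^3}$. A union bound over the at most $q^{ms}$ sets shows that we can have $\alpha(G)<s$ whenever $s>k^2a^kq^{k^3}m\ln q$. Since $\alpha(R)\ge2$, this gives
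$$\log\alpha(G)=O(m\log\alpha(R)+\log q).$$

Starting from the complete $k$-graph $R_0$ on $2^m$ vertices, iterate this construction to get $R_1,\dots,R_d$. Then $\log|V(R_j)|=m^{j+1}$ and $\log\alpha(R_j)=O(m^j)$. It suffices to show that $R_d$ is $H$-free.

Suppose $\phi_0$ embeds $H$ in $R_d$. Define projections $\phi_j$ of $H$ to $R_{d-j}$ by repeatedly applying Lemma 4(1) to the image. We show inductively that $\phi_j$ is constant on $\sim_j$-classes.

Rule (R2) is respected because a projection that identifies two vertices of an edge is constant on it. For (R1), consider the two edges in that rule. If $\phi_{j+1}(y_2)=\phi_{j+1}(y_3)$, both edges map to the same single vertex. Otherwise, their images under $\phi_j$ are edges sharing at least $k-1\ge2$ vertices, so these images have the same colour. Then $\phi_{j+1}$ maps both edges onto that colour, and $\phi_{j+1}(x)=\phi_{j+1}(x')$.

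Thus $\phi_d$ is constant on $\sim_d$-classes, and hence on $d$-degenerate edges. Collapsibility makes it constant, a contradiction. ∎

### Two counting lemmas

We consider edge-coloured hypergraphs in which a set may be an edge in several colours. A *copy* of such a hypergraph is a tuple $(x_1,\dots,x_p)$ of distinct vertices carrying all the required coloured edges. A *replacement* for $x_b$ is a vertex, possibly $x_b$ itself, that can be put in position $b$ so that the tuple remains a copy.

**Lemma 11.** For every finite family $\mathcal T$ of nonempty edge-coloured hypergraphs there is $C$ such that the following holds. Suppose $|W|\ge M\ge2$ and every $M$-subset of $W$ contains a copy of a member of $\mathcal T$. Then $W$ contains such a copy in which every vertex has at least $|W|/M^C$ replacements in $W$.

*Proof.* By averaging over $M$-subsets, some member of $\mathcal T$, with $p$ vertices say, has at least $|W|^p/(|\mathcal T|M^p)$ copies in $W$.

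A *line* is the set of copies with prescribed entries in all positions but one. There are at most $p|W|^{p-1}$ lines. Repeatedly delete the copies on any nonempty line having fewer than $|W|/(p|\mathcal T|M^p)$ remaining copies. Not all copies are deleted, and any survivor has the required property. ∎

Call a nonempty hypergraph coloured with $w$ colours *full* if every vertex lies in an edge of every colour.

**Lemma 12.** For every $k$ and $w$ there is an integer $C$ such that the following holds for $M\ge2$. Suppose a hypergraph has edges of size at most $k$, coloured with $w$ colours, and every $M$-set contains an edge of every colour. Then every set $W$ of at least $M^C$ vertices contains a copy of a full hypergraph on at most $C$ vertices, in which every vertex has at least $|W|/M^C$ replacements in $W$.

*Proof.* In a coloured hypergraph, give a vertex weight $(k+1)^j$ if exactly $j\ge1$ colours are missing from the edges through it, and weight zero if none is missing.

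We show, for $0\le i\le(k+1)^w$, that there is $C_i$ such that every set of $M^{C_i}$ vertices contains a nonempty subhypergraph with at most $1+ki$ vertices and total weight at most $(k+1)^w-i$. For $i=0$, take a single vertex.

For the inductive step, choose $C_{i+1}$ large enough that Lemma 11 gives such a subhypergraph in which every vertex has at least $M$ replacements. If its weight is zero, keep it. Otherwise choose a vertex missing a colour $c$, find an edge of colour $c$ among its replacements, and substitute this edge for the vertex. Each new vertex inherits the edges of the old one. The total weight decreases, because $k(k+1)^{j-1}<(k+1)^j$.

At the last step the weight is zero. One more application of Lemma 11 finishes the proof. ∎

### Finding a small collapsible subgraph

**Proposition 13.** There is $C_*=C_*(k,d)$ such that, for $n\ge2$, every $k$-graph $G_0$ with
$$\alpha(G_0)<n,\qquad\log|V(G_0)|\ge C_*(\log n)^{1+1/d}$$
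has a $d$-collapsible subgraph on at most $C_*$ vertices.

*Proof.* We choose $C_*$ at the end; no implicit constant depends on it. Put $\rho=\log|V(G_0)|/\log n$. Let $G$ be a smallest induced subgraph with $N\ge2$ vertices and $\alpha(G)\le N^{1/\rho}$. Write $L=\log N$. The hypothesis and the inequality $\alpha(G)\ge2$ give
$$C_*\le\rho\le L\le\rho^{d+1}/C_*. \tag{4}$$

An edge *crosses* a collection of disjoint sets if it lies in their union but not in any one of them. By minimality, every proper nonempty $Y\subset V(G)$ contains an independent set of size at least $|Y|^{1/\rho}$. If no edge crosses a collection, these independent sets can be combined. Consequently:

$(**)$ *Any collection of more than $(N/y)^{1/\rho}$ disjoint $y$-sets is crossed by an edge.*

A *$(j,s)$-frame* $A$ of width $w$ consists of vertices $a_1(A),\dots,a_w(A)$, called *anchors*, and vertex sets $Y_1(A),\dots,Y_w(A)$, called *cores*. We require each $x\in Y_i(A)$ to have a *witness*. This is a set $U$ of at most $s$ vertices, containing $x$ and all the anchors, such that in $G[U]$:

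- $x\sim_ja_i(A)$;
- every vertex is $\sim_j$-equivalent to an anchor of $A$.

**Claim.** For $0\le j\le d$, there is a family $\mathcal A_j$ of $(j,O(1))$-frames with a common width $O(1)$, whose cores are all pairwise disjoint and have a common size $y_j$, such that
$$|\mathcal A_j|\,y_j=\Omega(N),\qquad\log(N/y_j)=O(1+L/\rho^j).$$

*Proof of the claim.* For $j=0$, each vertex $x$ gives a frame with anchor $x$ and core $\{x\}$.

Suppose $\mathcal A_j$ has width $w$, and put $M=\lfloor(N/y_j)^{1/\rho}\rfloor+1$. Define a coloured hypergraph on $\mathcal A_j$ as follows. A set of at least two frames is an edge of colour $c\in[w]$ if some edge of $G$ lies in the union of their $c$-th cores and meets each of these cores. We say that this edge of $G$ *realises* it. By $(**)$, any $M$ frames contain an edge of every colour.

Let $C$ be given by Lemma 12, and put
$$K=\Big\lfloor\frac{|\mathcal A_j|}{2CM^C}\Big\rfloor.$$
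If $K=0$, take $\mathcal A_{j+1}=\mathcal A_j$. Now assume $K\ge1$.

Let $\mathcal W$ be any subfamily containing at least half of $\mathcal A_j$. Lemma 12 gives a copy $(A_1,\dots,A_p)$ of a full hypergraph, with $p\le C$, in which each $A_b$ has at least $CK$ replacements in $\mathcal W$. Choose pairwise disjoint sets $\mathcal B_b\subseteq\mathcal W$, each consisting of $K$ replacements for $A_b$. For $b\le p$ and $i\le w$, take
$$\text{the anchor }a_i(A_b)\quad\text{with the core}\quad\bigcup_{A\in\mathcal B_b}Y_i(A).$$

We check that these form a $(j+1,O(1))$-frame. Let $x\in Y_i(A)$ with $A\in\mathcal B_b$. For each colour $c$, fullness gives a nonempty set $f_c\subseteq\{A_1,\dots,A_p\}\setminus\{A_b,A\}$ such that both $f_c\cup\{A_b\}$ and $f_c\cup\{A\}$ are edges of colour $c$. Choose edges of $G$ realising both.

Let $U$ consist of the anchors of $A,A_1,\dots,A_p$, together with witnesses for $x$ and for all vertices of the chosen edges. Then $|U|=O(1)$. In $G[U]$, we have $x\sim_ja_i(A)$, and every vertex is $\sim_j$-equivalent to one of these anchors. So it suffices to prove that, in $G[U]$,
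$$a_c(A)\sim_{j+1}a_c(A_b)\qquad\text{for every }c.$$
If $|f_c|=k-1$, this follows by applying (R1) to the two realising edges. If $|f_c|<k-1$, each realising edge has two vertices in one core, so it is $j$-degenerate. By (R2), both anchors are then $\sim_{j+1}$-equivalent to $a_c(A')$ for any $A'\in f_c$. Thus $U$ is a witness.

Starting with $\mathcal W=\mathcal A_j$, repeatedly construct such a frame and remove its sets $\mathcal B_b$ from $\mathcal W$, until less than half of $\mathcal A_j$ remains. Let $\mathcal A_{j+1}$ consist of the new frames with the most common value of $p$. Their cores are disjoint and have size $y_{j+1}=Ky_j$, and there are at least $|\mathcal A_j|/(2C^2K)$ of them.

Whether or not $K=0$, we have
$$|\mathcal A_{j+1}|\,y_{j+1}=\Omega(N),\qquad y_{j+1}\ge\frac{|\mathcal A_j|\,y_j}{4CM^C}.$$
Therefore
$$\log(N/y_{j+1})=O(\log M)=O\Big(1+\frac{\log(N/y_j)}{\rho}\Big)=O(1+L/\rho^{j+1}).$$
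This proves the claim.

By (4), $\log(N/y_d)=O(1+\rho/C_*)<\rho$ when $C_*$ is large. Hence $y_d\ge2$, and by $(**)$ any two cores are crossed by an edge.

Fix one frame of $\mathcal A_d$. Choose a crossing edge for each pair of its cores, and two vertices of one core. Let $U$ be the union of witnesses for all the vertices involved. Then $2\le|U|=O(1)$, and every vertex of $G[U]$ is $\sim_d$-equivalent to an anchor.

Since $k\ge3$, each chosen edge has two vertices in one core and is $d$-degenerate. Rule (R2) therefore merges the classes of all the anchors. So $G[U]$ is $d$-collapsible. ∎

### From a finite family to one hypergraph

To *substitute an edge* for a vertex, replace it by $k$ copies, each inheriting its edges, and add the edge formed by the copies. Let $F^+$ be obtained by doing this at every vertex of $F$.

Call a $k$-graph *padded* if every $\sim_1$-class contains an edge. If $F$ is $d$-collapsible, the copies of each vertex are $\sim_1$-equivalent in $F^+$ by (R1). Thus $F^+$ is padded and $d$-collapsible.

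The *product* $F\times F'$ has vertex set $V(F)\times V(F')$. A $k$-set is an edge if its images in both factors are edges.

**Lemma 14.** If $F$ and $F'$ are padded and $d$-collapsible, then so is $F\times F'$.

*Proof.* We prove by induction that $x\sim_jx'$ and $v\sim_jv'$ imply $(x,v)\sim_j(x',v')$. In the step from $j$ to $j+1$, symmetry and transitivity let us assume that $v=v'$ and that $x,x'$ are related by a single use of (R1) or (R2).

For (R1), pair each of the two edges with a fixed edge of $F'$ through $v$, matching $x$ and $x'$ with $v$, and $y_i$ and $y_i'$ with the same vertex. Then apply (R1) in the product.

For (R2), necessarily $j\ge1$. Pair the $j$-degenerate edge containing $x,x'$ with an edge inside the $\sim_1$-class of $v$. By induction, the resulting edge is $j$-degenerate and contains vertices $\sim_j$-equivalent to $(x,v)$ and to $(x',v)$. Then apply (R2) in the product.

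The same argument for (R2), with $j=d$, shows that the product is $d$-collapsible. A product of two $\sim_1$-classes lies in one $\sim_1$-class and contains an edge, so the product is padded. ∎

**Proof of Theorem 3.** Let $\mathcal F$ be the finite family of $d$-collapsible $k$-graphs on at most $C_*$ vertices, up to isomorphism. It is nonempty by Proposition 13. Put
$$H_d=\prod_{F\in\mathcal F}F^+.$$
Lemmas 14 and 10 give the lower bound.

For each $F\in\mathcal F$, the graph $H_d$ is a subgraph of a blow-up of $F^+$. So we can fix sequences $F=F^{(0)},F^{(1)},\dots,F^{(l)}$, with the same $l$ for every $F$, in which each step substitutes an edge for a vertex and $H_d\subseteq F^{(l)}$.

Let $\alpha(G)<n$. By Proposition 13, every set of
$$M_0=\big\lceil2^{C_*(\log n)^{1+1/d}}\big\rceil\ge n$$
vertices contains some $F^{(0)}$. Suppose every $M_i$-set contains some $F^{(i)}$, where $M_i\ge n$. By Lemma 11, there is $M_{i+1}=M_i^{O(1)}$ such that every $M_{i+1}$-set contains some $F^{(i)}$ in which each vertex has at least $n$ replacements. The replacements for the vertex to be substituted contain an edge, which gives $F^{(i+1)}$.

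After $l$ steps we obtain
$$r(H_d,n)\le M_0^{O(1)}=\exp\Big(O\big((\log n)^{1+1/d}\big)\Big).\qquad∎$$
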